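\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\wall}{{\partial\Omega}}
\newcommand{\br}{\bar\rho}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Classification and stability of swarm equilibria on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the aggregation model with Newtonian repulsion, quadratic attraction and gravity on a half-space. Fetecau and Kovacic found disconnected equilibria of this model which attract solutions although they do not minimize the energy. Their results are analytical in one dimension and numerical in two. We prove, in every dimension $n\ge2$ and with no assumption on symmetry or on the number of components, that the critical states form a single curve up to translations. The curve is parametrized by the mass on the wall and starts at the global minimizer. Its interior points are disconnected and are not local minimizers. We give conditions on gravity and mass under which these states are, or fail to be, equilibria. When the wall component is pressed strictly against the wall, we show that they are asymptotically stable under small perturbations of both components that keep the components apart.
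\end{abstract}

\section{Introduction}

A standard continuum description of a swarm confined to a closed domain $\Om\subset\R^n$ is
\begin{equation}\label{model}
\rho_t+\nabla\cdot(\rho v)=0,\qquad v=P_x(-\nabla K*\rho-\nabla V).
\end{equation}
The density $\rho$ is driven by an interaction potential $K$ and an external potential $V$. The operator $P_x$ removes the normal component of a velocity that points out of $\Om$ at a boundary point, and is the identity otherwise. For regular potentials, measure solutions were constructed in \cite{WS,CSW}. In this paper the total mass is $1$, and
\begin{equation}\label{setting}
\Om=[0,\infty)\times\R^{n-1},\qquad K=\phi+\tfrac12|x|^2,\qquad V=gx_1,
\end{equation}
where $n\ge2$, $g\ge0$, and $\phi$ is the fundamental solution of $-\Delta$.

In free space and without gravity, this interaction drives the swarm to a ball of constant density \cite{FHK,BLL}; see \cite{ST} for uniqueness of steady states under radial confinement. A wall allows mass to concentrate on the boundary \cite{BT}. Fetecau and Kovacic \cite{FK} discovered equilibria in which this wall layer is separated from a free swarm by an empty gap. For $n=1$ they computed these equilibria, showed that they are not local minimizers, and showed that they nevertheless attract perturbations of the free swarm. For $n=2$ they solved the equations numerically within a symmetric two-component ansatz. They conjectured that the mass ratio of the components determines the solution, and they observed that under weak gravity some of the solutions are not equilibria. Subsequent work has studied how diffusion regularizes the model \cite{FKT,MF}.

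Much more is known about global minimizers, which are the equilibrium measures of a trapped Coulomb gas pushed by a hard wall. Armstrong, Serfaty and Zeitouni \cite{ASZ} described their structure in the plane and found the threshold for complete collapse onto the wall. Frank, Ivanisvili and Torres-Latorre \cite{FIT} did so in all dimensions, proving a conjecture of \cite{BFMS}. The planar minimizer is now known explicitly \cite{Byun,Ell}, and Riesz interactions are treated in \cite{BLY,LW}. Planar minimizers with a prescribed mass on a curve appear in \cite{GPTW,Kar}. These works all start from minimality, which supplies variational inequalities off the support. A steady state of \eqref{model} comes with no such inequalities.

The present paper treats these steady states. Theorem \ref{thm:class} classifies all states in which the interior forces and the tangential forces on the wall vanish: there is one for each wall mass $S$ in an interval $[S_*(g),1]$, and there are no others. In the regularity class of Section \ref{sect:prelim}, this proves the existence and uniqueness conjectured in \cite{FK} and extends them to all dimensions. The main new tool is a comparison principle for a stream function. Theorems \ref{thm:zero} and \ref{thm:grav} show that the disconnected states are never equilibria when $g=0$, that they are equilibria near both ends of the family when $g>0$, and that intermediate masses are excluded under weak gravity. Theorem \ref{thm:stab} proves nonlinear stability. In contrast to one dimension, the wall layer here has its own singular dynamics.

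Section \ref{sect:prelim} sets up the problem and constructs constrained minimizers. Section \ref{sect:crit} classifies the critical states, and Section \ref{sect:equil} examines which of them are equilibria. Section \ref{sect:dyn} concerns the dynamics. An approximation argument is deferred to the Appendix.

\section{Preliminaries}\label{sect:prelim}

\paragraph{States and energy.}
Write $x=(x_1,x')$ and $r=|x'|$, and let $\nabla'$, $\Delta'$ act in $x'$. A \emph{state} is a compactly supported probability measure on $\Om$ of the form
\[
\rho=\rho_1+\rho_2,\qquad \rho_1=f(x')\delta_\wall,\qquad f\in L^\infty(\R^{n-1}),\quad \rho_2\in L^\infty(\Om).
\]
Its wall mass is $S=\int f$; the mass ratio of \cite{FK} is $r_M=(1-S)/S$. We put $\Sigma=\supp\rho$, $D=\supp\rho_2$ and $\bar x_1=\int x_1\,d\rho$, and call $\rho$ \emph{centred} if $\int x'\,d\rho=0$. The energy and its first variation are
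\[
E[\rho]=\frac12\iint K(x-y)\,d\rho(x)\,d\rho(y)+\int V\,d\rho,\qquad \La=K*\rho+V.
\]
We regard $\La$ as a function on all of $\R^n$. For a centred state,
\begin{equation}\label{Lambda}
\La=\phi*\rho+\tfrac12|x|^2-(\bar x_1-g)x_1+\text{const},\qquad \Delta\La=n-\rho .
\end{equation}

We use the following standard facts. The function $\La$ is continuous. The potential $\phi*\rho_2$ lies in $W^{2,p}_{loc}\cap C^{1,\alpha}$ for all $p<\infty$ and $\alpha<1$. In $\{\pm x_1>0\}$, $\partial_1\phi*\rho_1$ is the Poisson extension of $\mp f/2$. The tangential gradient $\nabla'\phi*\rho_1$ is the Poisson extension of a multiple of the Riesz transform of $f$. This defines $\nabla'\La$ on the wall, and shows that $\nabla'\La\in H^1_{loc}(\R^n)$ if and only if $f\in H^{1/2}$.

\paragraph{Critical states and equilibria.}
A state is \emph{critical} if $f\in H^{1/2}(\R^{n-1})$ and
\begin{equation}\label{crit}
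\nabla'\La=0\quad\rho_1\text{-a.e.},\qquad \nabla\La=0\quad\rho_2\text{-a.e.}
\end{equation}
This is the weak form of the requirement in \cite{BT,FK} that $\La$ be constant on each component of the swarm. We will see that $f\in H^{1/2}$ holds automatically for minimizers and for the long-time limits in Section \ref{sect:dyn}.

Particles on the wall exert no normal force on one another. As in \cite{FK}, the unprojected normal velocity on the wall is therefore
\begin{equation}\label{N}
N(x')=\bar x_1-g-\tfrac12P(x'),\qquad P(x')=\int\frac{2y_1\,\rho_2(y)}{n\omega_n|(0,x')-y|^n}\,dy,
\end{equation}
where $\omega_n$ is the volume of the unit ball. The kernel in $P$ is the Poisson kernel, so $\int P=1-S$. At Lebesgue points of $f$, the one-sided normal derivatives are
\begin{equation}\label{jump}
\partial_1\La(0\pm,x')=-N(x')\mp\tfrac12f(x').
\end{equation}
An \emph{equilibrium} is a critical state with $N\le0$ on $\supp f$. It is \emph{strict} if $N<0$ there. Since $\nabla K$ is odd, the internal forces sum to zero, and every critical state satisfies
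\begin{equation}\label{balance}
\int Nf\,dx'=-g .
\end{equation}

\paragraph{Constrained minimizers.}
Let $\A_S$ be the set of probability measures on $\Om$ with finite second moment and $\rho(\wall)\ge S$. The next lemma adapts the obstacle problem approach of \cite{ASZ,FIT,Kar}.

\begin{lemma}\label{lem:min}
Let $S\in[0,1]$ and $(g,S)\ne(0,0)$. Then $E$ attains its minimum on $\A_S$, and every minimizer $\rho$ is a critical state. With $\lambda_1=\inf_\wall\La$ and $\lambda_2=\inf_\Om\La$, either $\rho(\wall)=S$ or $\lambda_1=\lambda_2$.
\end{lemma}

\begin{proof}
From $K\ge\frac14|x|^2-C$ we get
\begin{equation}\label{coercive}
E[\rho]\ge\tfrac14\operatorname{Var}\rho+g\bar x_1-C,\qquad \operatorname{Var}\rho\ge S\bar x_1^2 .
\end{equation}
Centred minimizing sequences thus have bounded second moments. Under narrow convergence $E$ is lower semicontinuous and $\rho(\wall)$ is upper semicontinuous, so a minimizer $\rho$ exists.

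Vary $\rho$ towards $S\mu_1+(1-S)\mu_2$, where $\mu_1$ is uniform on a small disc of the wall and $\mu_2$ is uniform on a small half-ball in $\Om$. Averages of a Newtonian potential over such sets converge to its value at the centre. The first variation therefore gives $\int\La\,d\rho\le S\lambda_1+(1-S)\lambda_2$. Since $\lambda_1\ge\lambda_2$ and $\rho(\wall)\ge S$, it follows that $(\rho(\wall)-S)(\lambda_1-\lambda_2)=0$, and that $\rho$-a.e.\ we have $\La=\lambda_1$ on the wall and $\La=\lambda_2$ off it. By lower semicontinuity these equalities hold on the supports of the two parts of $\rho$. Hence $\Sigma$ is compact, and $\La$ is continuous by the continuity principle for potentials \cite{Landkof}.

The function $\La-\frac n2x_1^2$ is superharmonic. The minimum principle in the slabs $0<\pm x_1<1$ gives $\La\ge\lambda_1-C|x_1|$ for $|x_1|\le1$. Thus $\La+C|x_1|$ has a local minimum at each point of $\Sigma\cap\wall$. Also, $\La$ has a local minimum at each point of $\Sigma\setminus\wall$ and is subharmonic off $\Sigma$. So $\La+C|x_1|$ has the local sub-mean property everywhere, which yields $\rho\le n\,dx+2C\delta_\wall$. Hence $\rho$ is a state.

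Finally, let $U=\phi*\rho$ and let $h$ be parallel to the wall. Since $\La(x\pm h)\ge\La(x)$ for $x\in\Sigma$,
\[
\int|\nabla U(x+h)-\nabla U(x)|^2dx=\int\big(2U(x)-U(x+h)-U(x-h)\big)\,d\rho\le|h|^2 .
\]
Thus $\nabla'\La\in H^1_{loc}$ and $f\in H^{1/2}$. Gradients vanish a.e.\ on level sets, so \eqref{crit} holds.
\end{proof}

\section{Critical states on half-space}\label{sect:crit}

Throughout this section critical states are taken to be centred.

\subsection{Symmetry}

\begin{lemma}\label{lem:sub}
Let $\rho$ be critical, and let $u$ be $\partial_j\La$ or $x_i\partial_j\La-x_j\partial_i\La$, with $i,j\ge2$. Then the positive and negative parts $u^+,u^-$ are subharmonic in $\R^n$.
\end{lemma}

\begin{proof}
Let $\psi\in H^1(\R^n)$ have compact support and vanish $\rho$-a.e., in the sense of traces on the wall. We claim that $\langle\partial_j\rho,\psi\rangle=0$. The part $\rho_2$ contributes nothing, because $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$. On the wall put $\tau_hf=f(\cdot+he_j)-f$. Since $f\psi=0$ a.e., we have $|\psi\,\tau_hf|\le|\tau_h\psi||\tau_hf|$. Both $f$ and the trace of $\psi$ are in $H^{1/2}$, so each factor on the right is $o(h^{1/2})$ in $L^2$. Dividing by $h$ proves the claim.

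By \eqref{Lambda} and the claim, applied to $\psi$ or to $x_i\psi$ and $x_j\psi$, we have $\int\nabla u\cdot\nabla\psi=0$. As $u$ vanishes $\rho$-a.e., we may take $\psi=\zeta\min(u^\pm/\eps,1)$ with $0\le\zeta\in C_c^\infty$. Letting $\eps\to0$ gives $\int\nabla u^\pm\cdot\nabla\zeta\le0$.
\end{proof}

\begin{prop}\label{prop:sym}
For a critical state, $\La$ and $\rho$ depend only on $x_1$ and $r$.
\end{prop}

\begin{proof}
\emph{Case $n\ge3$.} The function $|x_i\partial_j\La-x_j\partial_i\La|$ is subharmonic and tends to $0$ at infinity by \eqref{Lambda}. It therefore vanishes, for all $i,j\ge2$.

\emph{Case $n=2$.} We first show that $w=\partial_2\La$ is continuous, by a device familiar from one-dimensional equilibrium measures \cite{DKM}. On the wall $w=b-\frac12Hf$, where $H$ is the Hilbert transform and $b$ is locally H\"older continuous. From $fw=0$ and the identity $(Hf)^2-f^2=2H(fHf)$ we obtain
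\[
4w^2-f^2=4b^2+\frac4\pi\int\frac{b(y)-b(x_2)}{x_2-y}f(y)\,dy .
\]
The right side is locally H\"older continuous, and $f^2$ is its negative part. So $f$ is H\"older continuous. Hence $w$ is continuous in $\R^2$ and vanishes on $\Sigma$.

The function $F=2x_1-\partial_1\La+iw$ is holomorphic in $z=x_1+ix_2$ off $\Sigma$, with $F=z+\bar x_1-g+O(1/z)$ at infinity. It is continuous off the wall and equals $2x_1$ on $D\setminus\wall$. It maps the open set $\{\pm w>0\}$ properly into the half-plane $\{\pm\operatorname{Im}\zeta>0\}$. Points with large $|\operatorname{Im}\zeta|$ have exactly one preimage, so both maps are conformal bijections. Let $\varphi_\pm$ be their inverses.

The cluster sets of $\varphi_+$ and $\varphi_-$ at a real point $s$ are compact and connected. Suppose one of them contains a point $z_0\notin\Sigma$. Then $F'(z_0)\ne0$ by injectivity, and both $\varphi_\pm$ agree near $s$ with the local inverse of $F$. Otherwise both cluster sets lie in $\Sigma$. On each of them $x_1$ then takes values in $\{0,s/2\}$, and so is constant. In either case $\operatorname{Re}\varphi_\pm$ has a limit $h_\pm(s)$ at $s$. The function $h_+-h_-$ is continuous, takes its value at $s$ in $\{0,\pm s/2\}$, and vanishes for large $|s|$. Hence $h_+=h_-$.

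Thus $\varphi_+(\zeta)-\overline{\varphi_-(\bar\zeta)}$ has zero real part on the real axis and tends to $0$ at infinity, so it vanishes identically. This says that $w$ is odd in $x_2$, and so $\La$ is even.
\end{proof}

\subsection{Shape of the swarm}

Let $\ell(t)=\La(t,0)$ be the restriction of $\La$ to the axis. A maximum principle for $\partial_r\La$ is used in \cite{FIT} for the explicit state lying on the wall. Here we obtain such a principle for all critical states, and use it to carry over the one-dimensional convexity argument of \cite{BT,FK}.

\begin{prop}\label{prop:shape}
A critical state has the following properties.
\begin{enumerate}
\item[(a)] $f$ and $\rho_2$ are nonincreasing in $r$, and $\rho_2=n\mathbf 1_D$. If $S>0$, then $\supp f=\{r\le L\}$ for some $L>0$.
\item[(b)] $0\le\partial_r\La\le r$, and $\partial_r\La>0$ off $\Sigma$ and the axis. Moreover, $\La$ is convex in $x'$.
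\item[(c)] $\ell$ is convex on $[0,\infty)$. If $S<1$, then $D$ projects onto an interval $[d_1,d_1+d_2]$ of the axis. For $t>0$ we have $\ell'=0$ in this interval and $\ell''\ge1$ outside it.
\end{enumerate}
\end{prop}

\begin{proof}
The function $w=\partial_2\La$ is odd in $x_2$, and $w-x_2\to0$ at infinity. Lemma \ref{lem:sub} and the maximum principle give $w^-=0$ in $\{x_2>0\}$. So $w=w^+$ is subharmonic there. Since $\Delta w=-\partial_2\rho$, both densities are nonincreasing in $r$. The maximum principle for $w-x_2$ gives $w\le x_2$. By continuity $\nabla\La=0$ on $D\setminus\wall$, so $\Delta\La=0$ a.e.\ on $D$. This proves (a).

The nonempty sections of $\Sigma$ parallel to the wall are balls centred on the axis. Hence $\{x_2>0\}\setminus\Sigma$ is connected, and the harmonic function $w$ is positive in it. For $h$ parallel to the wall, $\La(\cdot+h)+\La(\cdot-h)-2\La$ is nonnegative on $\Sigma$, superharmonic off $\Sigma$, and tends to $|h|^2$ at infinity. It is therefore nonnegative, which proves (b).

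If $t>0$ and $(t,0)\in D$, then $\ell'(t)=0$. If $t>0$ and $(t,0)\notin D$, then (b) gives
\[
\ell''(t)=n-(n-1)\,\partial_{r}^2\La(t,0)\ge1 .
\]
So $D$ has no gap along the axis, and (c) follows.
\end{proof}

In particular, the free swarm $D$ is connected. We call a critical state \emph{disconnected} if $0<S<1$ and $d_1>0$. We call it \emph{grounded} if $\ell$ is nondecreasing on $[0,\infty)$, or equivalently $\min_\wall\La=\min_\Om\La$. For $S<1$ this means $d_1=0$.

\subsection{A comparison principle}

The attraction contributes the concave term $-\frac12\bar x_1^2$ to the energy, so the usual convexity argument does not give uniqueness. We use the following instead.

\begin{lemma}\label{lem:comp}
Let $\rho$ and $\tilde\rho$ be critical states for the same $g$, with wall masses $S$ and $\tilde S$, and suppose $a:=\int x_1\,d(\rho-\tilde\rho)\ge0$. If $S\ge\tilde S$, or if $\tilde\rho$ is grounded, then $\rho$ is the translate of $\tilde\rho$ by $ae_1$. In that case $a=0$, unless $S=\tilde S=0$.
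\end{lemma}

\begin{proof}
Translate $\tilde\rho$, with its wall and its functions $\tilde\La$, $\tilde\ell$, by $ae_1$, keeping the notation. The centres of mass now agree, so $u=\phi*(\rho-\tilde\rho)$ differs from $\La-\tilde\La$ by a constant. By Proposition \ref{prop:shape}(b) and the boundedness of the densities, $u$ is Lipschitz, with $|\nabla u|\le C(1+|x|)^{-n}$. Write $t=x_1$ and $\sigma(r)=(n-1)\omega_{n-1}r^{n-2}$. For $t\ne0,a$ define the stream function
\[
\Psi(t,r)=-\int_{|x'|>r}\partial_1u(t,x')\,dx' .
\]
It tends to $0$ at infinity. Since $\int\partial_1\phi(t,x')\,dx'=-\frac12\operatorname{sgn}t$, its value on the axis is
\[
\Psi(t,0)=m(t):=\rho(\{x_1<t\})-\tilde\rho(\{x_1<t\}).
\]

\emph{Step 1: an energy inequality.} In each of the strips cut out by the lines $t=0$ and $t=a$,
\[
\Psi_r=\sigma u_t,\qquad \Psi_t=-\sigma u_r+B-\tilde B,\qquad B(t,r)=\int_{|x'|>r}\rho_2(t,x')\,dx',
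\]
with $\tilde B$ defined in the same way. Where $B>0$ the point $(t,r)$ lies in $D$, so $B\La_r=0$. Likewise $\tilde B\tilde\La_r=0$. Hence
\begin{equation}\label{sign}
(B-\tilde B)u_r=-B\tilde\La_r-\tilde B\La_r\le0 .
\end{equation}
The jump $[\Psi]=\Psi(t+,r)-\Psi(t-,r)$ equals $\int_{|x'|>r}f$ at $t=0$ and $-\int_{|x'|>r}\tilde f$ at $t=a$; the two are added if $a=0$. The argument for \eqref{sign} also gives $[\Psi]u_r\le0$.

Let $\chi=\min(\Psi+\eps,0)$ with $\eps>0$. This function has compact support and is Lipschitz in each strip, and $[\chi]u_r\le0$. Green's formula in the strips gives
\[
\iint(\chi_ru_t-\chi_tu_r)\,dt\,dr=-\int\chi(t,0)u_t(t,0)\,dt+\sum_{t\in\{0,a\}}\int[\chi]u_r\,dr .
\]
On $\{\Psi<-\eps\}$ the integrand on the left is $\sigma|\nabla u|^2-(B-\tilde B)u_r$. Therefore
\begin{equation}\label{key}
\iint_{\{\Psi<-\eps\}}\sigma|\nabla u|^2\,dt\,dr\le\int(m+\eps)^-\,(\ell'-\tilde\ell')\,dt .
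\end{equation}

\emph{Step 2: the sign on the axis.} Suppose $m(t)<0$. Then $t>a\ge0$, and $\rho_2$ has mass to the right of $t$. By Proposition \ref{prop:shape}(c), $\ell'(t)\le0$. If $\tilde\rho$ is grounded, then $\tilde\ell'(t)\ge0$. If instead $S\ge\tilde S$, then $\tilde\rho(\{x_1<t\})>S\ge\tilde S$. So $\tilde\rho_2$ has mass to the left of $t$, and again $\tilde\ell'(t)\ge0$.

The right side of \eqref{key} is thus nonpositive. It follows that $\chi_r=0$ a.e., so $\chi=0$. As $\eps$ is arbitrary, $\Psi\ge0$ and $m\ge0$. The centres of mass agree, so $\int m=0$ and hence $m=0$. Step 1 is symmetric in the two measures, so it now gives $\Psi\le0$ as well. Thus $u_t=0$, whence $u=0$ and the measures coincide. The last assertion holds because a state has no singular part off its wall.
\end{proof}

\subsection{Connected and disconnected states}

\begin{thm}\label{thm:class}
Let $n\ge2$ and $g\ge0$. There is a number $S_*=S_*(g)\in[0,1]$, positive exactly when $g>0$, with the following properties.
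\begin{enumerate}
\item[(i)] A critical state of wall mass $S$ exists if and only if $S_*\le S\le1$. For $S>0$ it is unique up to translations along the wall; we denote the centred one by $\br_{g,S}$. For $g=S=0$ the critical states are the balls of density $n$ and unit mass in $\Om$, and $\br_{0,0}$ denotes the one tangent to the wall at the origin.
\item[(ii)] The state $\br_{g,S_*}$ has connected support and is a global minimizer of $E$. For $S_*<S<1$, the state $\br_{g,S}$ is disconnected, with exactly two components.
\item[(iii)] For $S\ge S_*$ and $S>0$, $\br_{g,S}$ is the only centred minimizer of $E$ on $\A_S$. Its energy is strictly increasing in $S$.
\item[(iv)] For $S>S_*$, $\br_{g,S}$ is not a local minimizer of $E$, even in the Wasserstein distance $W_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For $g>0$ let $\rho_*$ be a centred minimizer on $\A_0$. It is critical by Lemma \ref{lem:min}, and its wall mass $S_*$ is positive by \eqref{balance}. So $\rho_*$ is grounded, again by Lemma \ref{lem:min}. For $g=0$ let $\rho_*$ be the tangent ball and $S_*=0$. This state is critical and grounded, and it minimizes $E$ even in free space \cite{CFT}. In both cases the support is connected by Proposition \ref{prop:shape}.

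Two critical states with equal wall mass satisfy the hypotheses of Lemma \ref{lem:comp} in one order or the other. This gives uniqueness. Now let $\rho$ be a critical state which is grounded or has wall mass at most $S_*$. If $\int x_1\,d(\rho-\rho_*)\ge0$, the lemma applies to $(\rho,\rho_*)$. Otherwise it applies to $(\rho_*,\rho)$. Either way $\rho$ is a translate of $\rho_*$ and has wall mass $S_*$. Hence no critical state has $S<S_*$, and none with $S>S_*$ is grounded.

For $S>S_*$, a minimizer on $\A_S$ is therefore not grounded, so by Lemma \ref{lem:min} its wall mass is exactly $S$. For $S=S_*>0$, a minimizer on $\A_S$ is a global minimizer, hence grounded. This proves (i)--(iii); the strict monotonicity follows from uniqueness, since the sets $\A_S$ are nested.

For $S>S_*$ the convex function $\ell$ is initially decreasing. Given a small $\eta>0$, there is $s>0$ such that $\La(\eta,x')<\La(0,x')$ for $r<s$. Move a fraction $\eps$ of the wall mass in $\{r<s\}$ by $\eta e_1$. The energy changes by $-c\eps+O(\eps^2)$ with $c>0$, which proves (iv).
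\end{proof}

\subsection{Critical gravity and dependence on parameters}

The state $\rho_w=\br_{g,1}$ lies on the wall and does not depend on $g$. Its density is
\[
f_w=2k\,(L_w^2-r^2)_+^{1/2},\qquad k=\frac{2\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2)},\qquad L_w=(k\omega_n)^{-1/n}.
\]
Indeed, $f_w$ has unit mass, and $(-\Delta')^{1/2}f_w=2(n-1)$ for $r<L_w$ by Getoor's formula \cite{Getoor}. So $\Delta'\La=0$ on this disc, and $\La$ is constant there by symmetry. By \eqref{jump}, $\ell'(0+)=g-\frac12f_w(0)$. Thus $\rho_w$ is grounded, that is $S_*(g)=1$, exactly when
\[
g\ge g_c:=\tfrac12f_w(0)=k^{1-1/n}\omega_n^{-1/n}.
\]
This is the threshold of \cite{ASZ,FK,FIT}; for $n=2$ it equals $1/\sqrt\pi$. Disconnected critical states exist if and only if $g<g_c$.

\begin{lemma}\label{lem:bound}
Every critical state satisfies $f(0)+P(0)\le2g_c$, where $f(0)=\operatorname{ess\,sup}f$.
\end{lemma}

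\begin{proof}
The continuous function $u=\phi*(\rho-\rho_w)$ tends to $0$ at infinity and has zero mean on large spheres, so it attains its infimum. It is superharmonic off the disc $\supp\rho_w$, so the infimum is attained on that disc. There $u$ differs from $\La$ by a constant. By Proposition \ref{prop:shape}(b), the origin is therefore a global minimum point of $u$. Hence
\[
0\le\frac{d}{dt}u(-te_1)\Big|_{t=0+}=\tfrac12\big(f_w(0)-f(0)-P(0)\big).\qedhere
\]
\end{proof}

Let $L_0\ge L$ denote the radius of the disc $\Sigma\cap\wall$. For a disconnected state $L_0=L$. We write $E_g$ for the energy when $g$ varies.

\begin{lemma}\label{lem:cont}
Let $(g_j,S_j)\to(g,S)$ with $S\ge S_*(g)$ and $S>0$. Let $\rho^j\in\A_{S_j}$ be centred, with $\limsup E_{g_j}[\rho^j]\le E_g[\br_{g,S}]$. Then $\rho^j\to\br_{g,S}$ in $W_1$. This applies to centred minimizers of $E_{g_j}$ on $\A_{S_j}$, and for these
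\[
N_j\to N\ \text{locally uniformly},\qquad L\le\liminf L_j\le\limsup L_j\le L_0 .
\]
\end{lemma}

\begin{proof}
The second moments are bounded by \eqref{coercive}. Every limit point is a centred minimizer on $\A_S$, and so equals $\br_{g,S}$. Minimizers satisfy the energy hypothesis, as one sees by comparing them with $(1-\theta_j)\br_{g,S}+\theta_j\rho_w\in\A_{S_j}$ for suitable $\theta_j\to0$.

The densities of minimizers are bounded by $2g_c$ and $n$. So the wall and interior parts converge separately, and $N_j$ and $\La_j-\La_j(0)$ converge locally uniformly. Convergence of the wall parts gives $L\le\liminf L_j$. The upper bound holds because $\La(0,x')>\La(0)$ for $r>L_0$.
\end{proof}

In particular, for $0<g<g_c$ the disconnected states converge to the global minimizer as $S\downarrow S_*$, and the gap $d_1$ closes. This was suggested by the computations in \cite{FK}.

\section{Equilibria on half-space}\label{sect:equil}

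Let $\rho$ be critical with $0<S<1$. Each section of $D$ contributes to $P$ the convolution of a Poisson kernel with the indicator of a centred ball. By reflection, such a convolution has negative radial derivative for $r>0$. Hence $N$ is strictly increasing in $r$, and for every $r_0>0$ there is $c>0$ with
\begin{equation}\label{Nmono}
N(r)-N(r_0)\ge c\,(r-r_0),\qquad r_0\le r\le r_0+1 .
\end{equation}
So \emph{$\rho$ is an equilibrium if and only if $N(L)\le0$}, and it is strict if and only if $N(L)<0$.

\subsection{No exogenous potential}

\begin{thm}\label{thm:zero}
For $g=0$, the only equilibria are the balls of density $n$ and the translates of $\rho_w$ along the wall. Every disconnected critical state has $N(L)>0$.
\end{thm}

\begin{proof}
For $0<S<1$, \eqref{balance} gives $\int Nf=0$. Since $N$ is strictly increasing, $N(L)>0$. The balls have no wall mass, and $N=0$ for $\rho_w$. By Theorem \ref{thm:class} there are no other critical states.
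\end{proof}

\subsection{Linear exogenous potential}

The state $\rho_w$ has $N=-g$, so it is always an equilibrium. For $g\ge g_c$ it is the only one. For smaller $g$ we have the following.

\begin{thm}\label{thm:grav}
Let $0<g<g_c$.
\begin{enumerate}
\item[(i)] If $S_*\le S<1$ and $g\ge g_c\,S(1-S)$, then $\br_{g,S}$ is a strict equilibrium. This covers all $S$ near $1$, and the whole family when $g\ge g_c/4$.
\item[(ii)] The state $\br_{g,S}$ is a strict equilibrium for $S=S_*$ and for all $S>S_*$ close enough to $S_*$.
\item[(iii)] For each compact $J\subset(0,1)$ there is $g_J>0$ such that, if $g<g_J$ and $S\in J$, then $S>S_*(g)$ and $\br_{g,S}$ is not an equilibrium.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The integral $\int Pf$ is at most $SP(0)$ and at most $(1-S)f(0)$. Averaging these bounds with weights $1-S$ and $S$, and using Lemma \ref{lem:bound}, gives $\int Pf\le2g_cS(1-S)$. By \eqref{N} and \eqref{balance},
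\[
S(\bar x_1-g)=\tfrac12\int Pf-g\le g_cS(1-S)-g\le0 .
\]
Since $P>0$, it follows that $N<0$ on the whole wall.

(ii) By Lemma \ref{lem:cont} it suffices to show that $N(L_0)<0$ for the grounded state. On $\Sigma\cap\wall$ the function $\La$ attains its minimum over $\Om$. So \eqref{jump} gives $0\le f\le-2N$ a.e.\ on this disc, and $N(L_0)\le0$. Suppose that $N(L_0)=0$, and put $p=L_0e_2$ and $w=\partial_2\La$.

Since $N$ is H\"older continuous, $f(y')\le C_\alpha|y'-p'|^\alpha$ for every $\alpha<1$. Hence $\phi*\rho_1$ is differentiable at $p$, with gradient given by an absolutely convergent integral. As $\La|_\wall$ has a minimum at $p$, we get $w(p)=0$. For small $t>0$,
\begin{equation}\label{upper}
w(p-te_1)\le Ct^\alpha+C\int_{\R^{n-1}}|y'|^{1+\alpha}\Big(|y'|^{-n}-(t^2+|y'|^2)^{-n/2}\Big)dy'\le C't^\alpha .
\end{equation}

On the other hand, convexity of $\La$ in $x'$ gives $\partial_1^2\La\le n$ for $x_1>0$. With \eqref{Nmono} this yields
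\[
\partial_1\La(x)\le nx_1-c\,(r-L_0)\qquad\text{for }x_1\ge0,\ L_0<r\le L_0+1 .
\]
Since $\nabla\La=0$ on $D\setminus\wall$, near $p$ the set $\Sigma$ avoids the wedge $\{x_1<0\}\cup\{nx_1<c(x_2-L_0)\}$. There $w$ is positive and harmonic. The opening of the wedge exceeds $\pi$. So a slightly smaller cone with vertex $p$, containing the direction $-e_1$, carries a positive harmonic function that vanishes on its boundary and is homogeneous of some degree $\beta<1$. Comparison with this function gives $w(p-te_1)\ge c't^\beta$. This contradicts \eqref{upper} for $\alpha>\beta$.

(iii) Let $g_j\to0$ and $S_j\to S$ in $J$, and let $\rho^j$ be the centred minimizer of $E_{g_j}$ on $\A_{S_j}$. Lemma \ref{lem:cont} and Theorem \ref{thm:zero} give $N_j(L_j)>0$ for large $j$. So $\rho^j$ is not an equilibrium, and by (ii) it is not the global minimizer. Hence $S_j>S_*(g_j)$ and $\rho^j=\br_{g_j,S_j}$. The claim follows by compactness of $J$.
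\end{proof}

\begin{remark}
Let $\tilde g_c$ be the supremum of the gravities for which some critical state is not an equilibrium. Theorem \ref{thm:grav} gives $0<\tilde g_c\le g_c/4$ in every dimension. For $n=2$ the upper bound is about $0.141$, and the numerical value in \cite{FK} is $0.044$. The computations there also indicate that the excluded masses form a single interval. We do not prove this.
\end{remark}

\section{Dynamic evolution near disconnected equilibria}\label{sect:dyn}

As long as the free swarm stays away from the wall and $N<0$ on $\supp f$, model \eqref{model} is the system
\begin{equation}\label{system}
\partial_tf=\nabla'\cdot(f\,\nabla'\La),\qquad \partial_t\rho_2=\nabla\cdot(\rho_2\nabla\La).
\end{equation}
We call a narrowly continuous curve of states a \emph{separated solution} if it has these two properties at all times and solves \eqref{system} in distributions.

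\begin{thm}\label{thm:stab}
Let $\br=\br_{g,S}$ be a strict disconnected equilibrium. For all $A,\eta>0$ there is $\delta>0$ with the following property. Let $\rho^0$ be a state with $f^0,\rho_2^0\le A$ and $W_1(\rho^0,\br)<\delta$, such that $\supp\rho_i^0$ lies within distance $\delta$ of $\supp\br_i$ for $i=1,2$. Then \eqref{model} has a global separated solution starting at $\rho^0$ such that:
\begin{enumerate}
\item[(i)] for all $t\ge0$, $W_1(\rho(t),\br)<\eta$ and $\supp\rho_i(t)$ lies within distance $\eta$ of $\supp\br_i$;
\item[(ii)] as $t\to\infty$, $\rho(t)$ converges in $W_1$ to a translate of the disconnected equilibrium $\br_{g,S^0}$, where $S^0=\int f^0$.
\end{enumerate}
\end{thm}

\begin{proof}
Bars refer to $\br$, as do $D$, $d_1$ and $L$. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $t$ and $\rho^0$. After a translation of size at most $\delta$, we may assume that $\rho^0$ is centred. We have $S^0=S+o(1)$ and $E[\rho^0]=E[\br]+o(1)$. Decrease $\eta$ so that $\bar N(L+\eta)<0$.

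\emph{Step 1: a modified system.} Let $\tilde K$ be smooth and radial, with $\tilde K=K$ for $|x|\ge d_1/4$. Let $\tilde E$ be the energy with $\tilde K$ in place of $K$ in the interaction between $\rho_1$ and $\rho_2$. Its first variations are
\[
p_1=(K*\rho_1+\tilde K*\rho_2)|_\wall,\qquad p_2=\tilde K*\rho_1+K*\rho_2+V .
\]
Replace $\La$ by $p_1$ and $p_2$ in the two equations \eqref{system}, now posed on $\R^{n-1}$ and $\R^n$. The Appendix constructs a global solution of this system. It conserves both masses, remains centred, and has locally bounded fourth moments. With $\mathcal D=\int f|\nabla'p_1|^2+\int\rho_2|\nabla p_2|^2$, it satisfies, for $0\le s\le t$,
\begin{equation}\label{apriori}
f,\rho_2\le C,\qquad \tilde E(t)+\int_s^t\mathcal D\le\tilde E(s),\qquad \int_0^t\|f\|_{H^{1/2}}^2\le C(1+t),
\end{equation}
where $C$ does not depend on $\delta$. The field $-\nabla p_2$ is continuous, log-Lipschitz in $x$, and of linear growth. So $\rho_2$ is transported by its flow, by the superposition principle \cite[Theorem 8.2.1]{AGS}.

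\emph{Step 2: the free swarm does not reach the wall.} By Proposition \ref{prop:shape}, $\bar\La$ attains its minimum $\lambda_2$ over $\Om$ exactly on $D$, and $\nabla\bar\La\ne0$ in $\{x_1>0\}\setminus D$. Fix $\tau>0$ so small that $\mathcal U=\{x\in\Om:\bar\La\le\lambda_2+\tau\}$ lies in $\{x_1>d_1/2\}$ and within distance $\eta$ of $D$.

Suppose that $\supp\rho_2(t)$ first meets $\{\bar\La=\lambda_2+\tau\}$ at a time $T$. For $t\le T$ the modification has no effect, so $\rho(t)\in\A_{S^0}$ and $E[\rho(t)]\le E[\br]+o(1)$. Lemma \ref{lem:cont} gives
\begin{equation}\label{close}
W_1(\rho(t),\br)=o(1).
\end{equation}
Together with the density bounds, this implies $\nabla p_2=\nabla\bar\La+o(1)$ uniformly on $\mathcal U$. For small $\delta$, $\bar\La$ is then strictly decreasing at time $T$ along the trajectory that reaches the level set. This is a contradiction. Hence $\supp\rho_2(t)\subset\mathcal U$, and \eqref{system} and \eqref{close} hold, for all $t$.

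\emph{Step 3: the wall layer does not spread.} The velocity on the wall need not be bounded, so we use a De Giorgi iteration. For $j\ge1$ put
\[
R_j=L+\eta(1-2^{-j}),\qquad m_j=\sup_{t\ge0}\int_{r>R_j}f,\qquad Q=4^{n-1},\qquad\theta=\frac1{n-1}.
\]
We show by induction that $m_j\le\mu Q^{-j}$, where $\mu>0$ is small and independent of $\delta$. By \eqref{close}, this holds for $j=1,2$ when $\delta$ is small. Assume it holds up to some $j\ge2$.

Let $G_j$ be $\La$ minus the Newtonian potential of the wall mass in $\{r>R_{j-1}\}$. By Proposition \ref{prop:shape}(b) and \eqref{Lambda}, there is $\kappa>0$ with $\partial_r\bar\La\ge2\kappa r$ on the wall for $r\ge R_2$. By \eqref{close}, $\nabla'G_2=\nabla'\bar\La+o(1)$ uniformly on this set. For $i\le j-2$, the shell $R_i<r\le R_{i+1}$ is at distance at least $\eta2^{-i-2}$ from $\{r\ge R_j\}$. So for $r\ge R_j$, and for $\mu$ and $\delta$ small independently of $j$,
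\[
\partial_rG_j\ge2\kappa r-o(1)-C\sum_{i=1}^{j-2}2^{i(n-1)}m_i\ge\kappa r .
\]

Test the equation for $f$ with $\psi=(r-R_j)_+^2$, whose gradient is $2$-Lipschitz. Symmetrizing the self-interaction of the mass in $\{r>R_{j-1}\}$ gives
\[
\frac d{dt}\int\psi f\le-2\kappa\int\psi f+C\iint_{|x'|,|y'|>R_{j-1}}\frac{f(x')f(y')}{|x'-y'|^{n-2}}\,dx'dy'\le-2\kappa\int\psi f+Cm_{j-1}^{1+\theta}.
\]
The last inequality follows from $f\le C$ by rearrangement. Since $\int\psi f^0=0$, we obtain $\int\psi f\le Cm_{j-1}^{1+\theta}$ for all $t$. As $Q^\theta=4$,
\[
m_{j+1}\le C4^jm_{j-1}^{1+\theta}\le4CQ^2\mu^\theta\cdot\mu Q^{-j-1}.
\]
This closes the induction for small $\mu$. Hence $\supp f(t)\subset\{r\le L+\eta\}$. On this disc $N=\bar N+o(1)<0$. So the solution is separated, and (i) holds.

\emph{Step 4: convergence.} By \eqref{apriori} there are times $t_j\in[j,2j]$ with $\mathcal D(t_j)\to0$ and $\|f(t_j)\|_{H^{1/2}}\le C$. Along a subsequence, $f(t_j)$ converges in $L^2$ to a limit in $H^{1/2}\cap L^\infty$, and $\rho_2(t_j)$ converges weakly-$*$ in $L^\infty$. Then $\nabla'\La(t_j)$ converges in $L^2_{loc}(\wall)$, and $\nabla\La(t_j)$ converges uniformly on $\mathcal U$. The limit is therefore a centred critical state of wall mass $S^0$. By Theorem \ref{thm:class} it is $\br_{g,S^0}$, and by Step 3 it is an equilibrium.

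The densities and supports are uniformly bounded, so the energies converge along this subsequence. By monotonicity, $E[\rho(t)]\to E[\br_{g,S^0}]$. Lemma \ref{lem:cont} now gives (ii).
\end{proof}

\begin{remark}
We do not claim that weak solutions of \eqref{model} are unique for this singular kernel. Steps 2--4 apply to every solution with the properties listed in Step 1.
\end{remark}

\begin{remark}
The proof explains why states that are not local minimizers can attract the dynamics. By Theorem \ref{thm:class}(iii), the energy of $\br_{g,S}$ can be lowered only by taking mass off the wall. A particle just off the centre of the wall moves away from it, with velocity $N(0)+\frac12f(0)>0$. A particle on the wall has unprojected normal velocity $N<0$, so it stays there.
\end{remark}

\section{Appendix}

We construct the solution used in Step 1 of the proof of Theorem \ref{thm:stab}. The method is the vanishing viscosity scheme used for the porous medium equation with fractional pressure \cite{CV,BIK}. Put $u_1=f$ and $u_2=\rho_2$, mollify the data with even kernels, and consider
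\[
\partial_tu_i=\eps\Delta u_i+\nabla\cdot(u_i\nabla p_i),\qquad i=1,2,
\]
on $\R^{n-1}$ and $\R^n$ respectively. Duhamel's formula for the operator $u\mapsto\eps\Delta u+\nabla\cdot(xu)$ gives a local smooth positive solution in $H^s\cap L^1((1+|x|^4)dx)$, for large $s$. It conserves both masses and remains centred. While the densities and second moments are bounded, $\nabla p_i-x$ is bounded in $L^q+L^\infty$ for every $1<q<\infty$. This drift is subcritical for large $q$, so the solution can be continued. The following estimates are uniform in small $\eps$, and they show in particular that it is global.

\emph{Density bounds.} We have $\Delta p_1\le C-\frac12(-\Delta)^{1/2}f$ and $\Delta p_2\le C-\rho_2$. At a maximum point of $f$, keep only the part $|y'|>R$ of the integral defining $(-\Delta)^{1/2}f$, as in \cite{CoVi}. Since $\int f\le1$, this gives the lower bound $c\|f\|_\infty R^{-1}-CR^{-n}$. Optimizing in $R$, with $\theta=1/(n-1)$, we get
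\[
\frac d{dt}\|f\|_\infty\le\|f\|_\infty\big(C-c\|f\|_\infty^{1+\theta}\big),\qquad
\frac d{dt}\|\rho_2\|_\infty\le\|\rho_2\|_\infty\big(C-\|\rho_2\|_\infty\big).
\]
So both densities are bounded uniformly in time.

\emph{Energy and moments.} With $J_i=u_i\nabla p_i+\eps\nabla u_i$,
\[
\frac d{dt}\Big(\tilde E+\eps\sum_i\int u_i\log u_i\Big)=-\sum_i\int\frac{|J_i|^2}{u_i}.
\]
As in \eqref{coercive}, $\tilde E\ge c\int|x|^2d\rho-C$, because $S^0$ is bounded away from $0$. The entropies are bounded above by $C$ and below by $-C(1+\int|x|^2d\rho)$. Hence second moments and entropies are bounded uniformly in time. Test with $|x|^4$, symmetrize the singular terms, and use $\sup_x\int|x-y|^{2-n}u_i(y)\,dy\le C$. This gives $\frac d{dt}\int|x|^4u_i\le C(1+\int|x|^4u_i)$.

\emph{Regularity on the wall.} Integration by parts gives
\[
\frac d{dt}\int f\log f\le\int f\Delta p_1\le C-\tfrac12\|f\|_{\dot H^{1/2}}^2 .
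\]
Since the entropy and $\|f\|_2$ are bounded, $\int_0^t\|f\|_{H^{1/2}}^2\le C(1+t)$.

\emph{The limit $\eps\to0$.} Along a subsequence, $u_i(t)$ converges narrowly for every $t$, and $\nabla p_2$ converges locally uniformly. By the Aubin--Lions lemma and the moment bounds, $f$ converges in $L^2((0,T)\times\R^{n-1})$ for every $T$, and so do its Riesz transforms. Hence $J_i$ converges in distributions to $u_i\nabla p_i$, and the limit solves the modified system. The bounds on densities and fourth moments imply that $\tilde E$ converges at every time. The dissipation $\iint|J_i|^2/u_i$ is jointly convex and lower semicontinuous. This proves \eqref{apriori}.

\end{document}
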